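\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand*{\ket}[1]{\ensuremath{|#1\rangle}}
\DeclareMathOperator{\sinc}{sinc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal Bayesian and frequentist errors for the transition frequency of a driven two-level quantum system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately the transition frequency of a driven two-level system can be estimated from $N$ population measurements when it is only known to lie in a wide band of width $W$. Each shot lasts a time $t$ and the Rabi frequency is at most $\Omega$. Otherwise the field is arbitrary and may depend on all earlier outcomes. We prove that the smallest Bayesian mean-square error for a uniform prior is $[1+o(1)][W^2g(NK/W)+1/(NF)]$ as $W\to\infty$, uniformly in $N$. Here $K=\pi\Omega^2t/2$, $F$ is the largest Fisher information of one shot, and both $F$ and the function $g$ are explicit. The optimum is attained by a chirped search followed by an unambiguous maximum likelihood estimator. For $NK\gg W$ the same formula gives the worst-case error, and the Cram\'er-Rao bound is reached at a sharp threshold near $N=3(W/K)\ln(Wt)$. We also find the exact influence of the prior in this regime and the optimal number of shots for a gyrating field of constant amplitude and frequency. Without feedback, the error above the threshold is larger by a factor at least of order $W$.
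\end{abstract}

\maketitle

\section{Introduction}

Measuring a transition frequency is among the first tasks in the characterization of a qubit or a clock transition. It has a global part, in which the resonance must be found, and a local part, in which its position is refined. The Fisher information describes only the local part. The global part becomes expensive when the drive is too weak to excite the whole range of possible frequencies at once, as in searches for narrow atomic lines \cite{ChenIons}.

Law and Bern\'ad \cite{LB} studied this problem for a two-level system (TLS) in a gyrating magnetic field \cite{Rabi}. They numerically optimized a cost function built from the classical and quantum Fisher information (CFI and QFI). They showed that the maximum likelihood (ML) and maximum {\it a posteriori} estimators are often ambiguous, and they computed the error of the minimum mean-square error (MMSE) estimator for selected fields and sample sizes. Their work leaves open how small the error can be, which fields achieve it, and how many shots are needed before the Cram\'er-Rao bound applies.

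Other work addresses parts of these questions. On the local side, population measurements attain the QFI on resonance in Rabi and Ramsey spectroscopy \cite{Olivares}, and the slope of the signal has been optimized under an amplitude constraint \cite{Herb,Lin}. Binary search and shaped pulses resolve ambiguities within the range that a pulse can excite \cite{Berritta,Oren}. Threshold effects are familiar from classical frequency estimation \cite{Rife} and have been studied for coherent light and for weakly measured qubits \cite{Gardner,Direkci}. Broadband limits are also known for detecting an external oscillating signal with a sensor under unrestricted control \cite{Polloreno,Allen,ChenQubit}. That problem differs from ours, where the sensor's own frequency is unknown and the control is the limited resource.

In this work, we keep the preparation and readout of Ref.~\cite{LB} and optimize over all fields of bounded amplitude, all feedback rules, and all estimators. The main result, Theorem~\ref{th:main}, gives the optimal error with its exact constant for every sample size in the broadband limit. To our knowledge, matching upper and lower bounds for this problem were not previously available.

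The proof builds on known tools: the Zakharov-Shabat trace formula \cite{ZS}, used in magnetic resonance to design pulses of minimum energy \cite{Epstein,Magland}; the Landau-Zener sweep \cite{Landau,Zener}; Koopman's allocation of search effort \cite{Koopman}; the van Trees inequality \cite{vanTrees,Gill}; and two-stage estimation \cite{BNG}. The new step is to apply the trace formula to the measurement record that contains no photon. This limits every adaptive protocol, and we show that the limit can be reached together with the Cram\'er-Rao bound.

Section~\ref{sec:model} introduces the model, and Sec.~\ref{sec:est} defines the protocols and their errors. The results and the lower bounds are in Sec.~\ref{sec:res}, followed by our conclusions in Sec.~\ref{sec:con}. Three appendices contain the remaining proofs.

\section{Model}
\label{sec:model}

In each shot, the TLS starts in the excited state $\ket{1}$ and evolves for $0\le s\le t$ under ($\hbar=1$)
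\begin{equation}
H(s)=\tfrac12\omega_0\sigma_z+\gamma\mathbf B(s)\cdot\boldsymbol\sigma .
\end{equation}
The detector then clicks if the TLS is in the ground state $\ket0$, and the system is reset. The field enters only through the pulse
\begin{equation}
u(s)=2\gamma\,[B_x(s)+iB_y(s)]\,e^{-2i\gamma\int_0^sB_z(s')ds'} .
\end{equation}
After the diagonal phases are removed, the amplitudes $a$ of $\ket1$ and $b$ of $\ket0$ obey
\begin{equation}
\dot a=-\tfrac i2u^*e^{i\omega_0s}b,\qquad
\dot b=-\tfrac i2ue^{-i\omega_0s}a,
\label{eq:ZS}
\end{equation}
with $a(0)=1$ and $b(0)=0$. No rotating-wave approximation is involved. The click probability $P_u(\omega_0)=|b(t)|^2$ is the restriction of an entire function to the real axis. Replacing $u$ by $ue^{i\nu s}$ translates it by $\nu$.

We consider two classes of pulses. The {\it shaped} pulses are all measurable $u$ with $|u(s)|\le\Omega$. The {\it gyrating} pulses are those of Ref.~\cite{LB}, produced by a field of strength $B_0$ that rotates with angular speed $\omega$ at an angle $\theta$ to the $z$ axis. For them $u=Ae^{i\nu s}$, with $A=2\gamma B_0\sin\theta\le\Omega$ and $\nu=\omega-2\gamma B_0\cos\theta$. Writing $\delta=\omega_0-\nu$, we have
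\begin{equation}
P_u=\frac{A^2}{q^2}\sin^2\frac{qt}{2},\qquad q=\sqrt{A^2+\delta^2}.
\label{eq:Rabi}
\end{equation}

The unknown frequency lies in a band of width $W$ and center $\omega_c$, and we set $y=(\omega_0-\omega_c)/W\in[-\frac12,\frac12]$. Integrals over $y$ run over this interval. In all limits, $\Omega>0$ and $t>0$ are fixed and $W\to\infty$.

\section{Quantum Estimation Theory}
\label{sec:est}

A {\it protocol} consists of $N\ge1$ shots and an estimator $\hat\omega_0(\mathbf x)$ of the record $\mathbf x\in\{0,1\}^N$. Each pulse may depend on the earlier outcomes. Pulses and estimator may also depend on a random seed that is independent of $\omega_0$.

\subsection{Cram\'er-Rao inequalities}

{\it Frequentist approach.} Where $0<P_u<1$, the CFI of one shot is
\begin{equation}
\mathcal F_u(\omega_0)=\frac{(\partial_{\omega_0}P_u)^2}{P_u(1-P_u)} .
\end{equation}
Let $F$ and $F_G$ be its suprema over $\omega_0$ and over the shaped and the gyrating pulses, respectively. By the chain rule, the CFI of the whole record is $\mathcal I_N=\sum_jE[\mathcal F_{u_j}]$. It is at most $NF$, or $NF_G$ for gyrating pulses. For a fixed seed, this holds except at finitely many points of the band.

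{\it Bayesian approach.} We need the van Trees inequality restricted to a set $\mathcal E$ of records. Fix the seed. Let $p_1(\omega_0)$ be a continuously differentiable prior that vanishes at the ends of the band and has finite $I_1=\int(p_1')^2/p_1\,d\omega_0$. Then
\begin{equation}
E_1\big[(\hat\omega_0-\omega_0)^2\mathbf 1_{\mathcal E}\big]\ge
\frac{\Pr_1(\mathcal E)^2}{E_1[\mathcal I_N]+I_1},
\label{eq:vT}
\end{equation}
where the index 1 refers to this prior. Indeed, let $Q=p(\mathbf x|\omega_0)p_1(\omega_0)$. Integration by parts gives $\int(\hat\omega_0-\omega_0)\partial_{\omega_0}Q\,d\omega_0=\int Q\,d\omega_0$ for each record. We sum over $\mathbf x\in\mathcal E$ and apply the Cauchy-Schwarz inequality, using $\sum_{\mathbf x}\int(\partial_{\omega_0}Q)^2/Q\,d\omega_0=E_1[\mathcal I_N]+I_1$.

\subsection{Classical Data Processing}

Let $\mathrm{MSE}(\omega_0)=E[(\hat\omega_0-\omega_0)^2|\omega_0]$. The optimal Bayesian and frequentist errors are
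\begin{equation}
R_B=\inf\int\mathrm{MSE}\,dy,\qquad R_M=\inf\,\sup_y\mathrm{MSE},
\end{equation}
where the infima run over all protocols with $N$ shaped pulses. Clearly $R_B\le R_M$. For given pulses, the MMSE estimator minimizes the average, so $R_B$ is the smallest error that this estimator can have.

A record without clicks has probability $\prod_j(1-P_{u_j})$. The relevant measure of a pulse's ability to find the resonance is therefore
\begin{equation}
\kappa(u)=-\int_{-\infty}^\infty\ln[1-P_u(\omega_0)]\,d\omega_0 .
\end{equation}
We denote its suprema over the two classes by $K$ and $K_G$.

Finally, for $\xi\ge0$ we define $\eta(\xi)\in(0,1]$ and $g(\xi)$ by
\begin{equation}
2(\eta-1-\ln\eta)=\xi,\qquad g=\frac{\eta^2}4-\frac{\eta^3}6 .
\label{eq:g}
\end{equation}
With $h=\eta/2$ and $\ln_+=\max(\ln,0)$, direct integration gives
\begin{equation}
\int\ln_+\frac{y^2}{h^2}\,dy=\xi,\qquad\int\min(y^2,h^2)\,dy=g .
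\label{eq:fill}
\end{equation}
Since $\eta=e^{\eta-1-\xi/2}$, we have $g(\xi)\ge e^{-\xi}/(12e^2)$. Moreover, $g(0)=1/12$, and both $g$ and $\eta^2/4$ are asymptotic to $e^{-\xi}/(4e^2)$ as $\xi\to\infty$.

\section{Results}
\label{sec:res}

\subsection{Frequentist Statistical Analysis}

{\it Fisher information.} The single-shot optimization has a closed solution, which we prove in Appendix~\ref{app:A}.

\begin{theorem}
\label{th:F}
For gyrating pulses, $F_G\le4t^2/\pi^2$, with equality if $\Omega t\ge\pi$. For shaped pulses,
\begin{equation}
\sqrt F=\begin{cases}
\dfrac2\Omega\Big(1-\cos\dfrac{\Omega t}2\Big),&\Omega t\le\pi,\\[6pt]
t-\dfrac{\pi-2}\Omega,&\Omega t\ge\pi .
\end{cases}
\label{eq:F}
\end{equation}
These values are approached at small detuning by a $\pi$ pulse and by a Ramsey pair of opposite phases, respectively. In both limits the difference between QFI and CFI tends to zero.
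\end{theorem}

The pulses themselves are standard \cite{Olivares,Herb}. What we need is that no other pulse does better at any detuning.

{\it Optimal control parameters.} The cost function of Ref.~\cite{LB} is $\alpha(\mathcal H-\mathcal F)+(1-\alpha)/\mathcal F$, where $\mathcal H\ge\mathcal F$ is the QFI. We measure both informations in units of $t^2$, whereas Ref.~\cite{LB} rescales them by the squared drive frequency. By Theorem~\ref{th:F}, the infimum of the cost is then $(1-\alpha)t^2/F$ for shaped pulses, and $(1-\alpha)\pi^2/4$ for gyrating pulses if $\Omega t\ge\pi$. The same fields are optimal for every $\alpha$, so the two objectives do not conflict.

{\it Unbiased estimators.} For a deterministic protocol, $E[\hat\omega_0]$ is a polynomial in finitely many functions $P_u$. It is thus analytic and bounded on the real axis, and it cannot equal $\omega_0$ on an interval. No unbiased estimator exists, which is why we work with mean-square errors.

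{\it Maximum likelihood estimator.} Fix $\epsilon>0$, and choose a pulse and a working point with $\mathcal F_u>F/(1+\epsilon)$. By continuity, there is a radius $r>0$ around this point within which $P_u$ is strictly monotone and
\begin{equation}
\frac{\max P_u(1-P_u)}{\min(\partial_{\omega_0}P_u)^2}\le\frac{1+\epsilon}F .
\end{equation}
Suppose that a value $\tilde\omega$ with $|\tilde\omega-\omega_0|\le r$ is available. We translate the working point to $\tilde\omega$ and take $n$ shots with click rate $\bar x$. The ML estimator on $[\tilde\omega-r,\tilde\omega+r]$ is unique: it projects $\bar x$ onto the range of $P_u$ and inverts $P_u$. Its error is at most $|\bar x-P_u(\omega_0)|/\min|\partial_{\omega_0}P_u|$. Hence, for every $n\ge1$,
\begin{equation}
\mathrm{MSE}\le\frac{1+\epsilon}{nF}.
\label{eq:refine}
\end{equation}
The same holds for gyrating pulses with $F_G$. It remains to find the cost of obtaining $\tilde\omega$.

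\subsection{Bayesian Statistical Analysis}

{\it Probability of missing the transition.} The following lemma is proved in Appendix~\ref{app:B}. Its first statement is a known consequence of the trace formula \cite{ZS,Magland}.

\begin{lemma}
\label{lem:K}
Every pulse satisfies $\kappa(u)\le\frac\pi2\int_0^t|u|^2ds$, and
\begin{equation}
K=\pi\Omega^2t/2 .
\end{equation}
For gyrating pulses, $K_G=K$ if $\Omega t\le\pi$, and $K_G\le2\pi\Omega$ for all $\Omega$.
\end{lemma}

For $\Omega t>\pi$, the constant $K_G$ is the supremum over $A\le\Omega$ of the one-dimensional integral $\kappa$ with $P_u$ from Eq.~\eqref{eq:Rabi}.

{\it Minimum mean-square error.} We can now state the main result.

\begin{theorem}
\label{th:main}
Let $\xi=NK/W$. For all $N$ and $W$, we have $R_B\ge W^2g(\xi)$. As $W\to\infty$, uniformly in $N\ge1$,
\begin{align}
R_B&=[1+o(1)]\Big[W^2g(\xi)+\frac1{NF}\Big],\label{eq:main}\\
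R_M&\le[1+o(1)]\Big[\frac{W^2\eta(\xi)^2}{4}+\frac1{NF}\Big].\label{eq:mainM}
\end{align}
If also $\xi\to\infty$, then both $R_B$ and $R_M$ equal
\begin{equation}
[1+o(1)]\Big[\frac{W^2}{4e^2}\,e^{-\pi\Omega^2tN/(2W)}+\frac1{NF}\Big].
\label{eq:large}
\end{equation}
\end{theorem}

We first prove the lower bounds. They will not depend on the seed, so we fix it. Split the Bayesian error as $R_0+R_1$, where $R_0$ comes from the record without clicks and $R_1$ from all other records.

As long as no click occurs, even an adaptive protocol plays a predetermined sequence $u_1,\dots,u_N$. The record without clicks therefore has probability $e^{-\Lambda(y)}$, where
\begin{equation}
\Lambda=-\sum_{j=1}^N\ln(1-P_{u_j})\ge0,\qquad\int\Lambda\,dy\le\xi .
\label{eq:budget}
\end{equation}
If $\hat y$ is the rescaled estimate for this record, then $R_0=W^2\int(y-\hat y)^2e^{-\Lambda}dy$. Let $h=\eta(\xi)/2$. Minimization over $\Lambda\ge0$ shows that, for all $z\ge0$,
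\begin{equation}
z^2e^{-\Lambda}+h^2\Lambda\ge\phi(z):=\min(z^2,h^2)+h^2\ln_+\frac{z^2}{h^2}.
\end{equation}
Since $\phi$ is increasing, $\int\phi(|y-\hat y|)dy\ge\int\phi(|y|)dy$, and the latter equals $g+h^2\xi$ by Eq.~\eqref{eq:fill}. Together with Eq.~\eqref{eq:budget}, this gives
\begin{equation}
R_0\ge W^2g(\xi).
\label{eq:R0}
\end{equation}

Next, fix a small $\epsilon>0$ and let $p_0=\int e^{-\Lambda}dy$. Because $e^{-\Lambda}\le1$, we also have $R_0\ge W^2p_0^3/12$. If $p_0>\epsilon$, then $1/(NF)\le1/F=o(R_0)$, and Eq.~\eqref{eq:R0} alone gives the lower bound in Eq.~\eqref{eq:main}.

If $p_0\le\epsilon$, choose a smooth prior $p_1\le(1+\epsilon)/W$ that vanishes at the ends of the band and has a fixed shape in $y$. Then $I_1=O(W^{-2})$. Applying Eq.~\eqref{eq:vT} to the records with at least one click yields
\begin{equation}
R_1\ge\frac{[1-\epsilon(1+\epsilon)]^2}{(1+\epsilon)[NF+O(W^{-2})]} .
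\end{equation}
We add Eq.~\eqref{eq:R0}, and let $W\to\infty$ and then $\epsilon\to0$. This proves the lower bound. The argument applies unchanged to gyrating pulses, with $K_G$ and $F_G$.

The upper bounds are attained by the following protocol, analyzed in Appendix~\ref{app:C}.
\begin{enumerate}
\item[(i)] {\it Search.} Divide the band into about $\sqrt{Wt}$ cells and sweep each with fast linear chirps. Repeat the sweeps so that the total exponent $\Lambda$ at position $y$ is close to $\ln_+(y^2/h^2)$.
\item[(ii)] {\it Confirmation.} After a click, scan the neighborhood of the cell with gyrating pulses. If no resonance is found, resume the search.
\item[(iii)] {\it Refinement.} Once a resonance is confirmed, spend all remaining shots on the ML estimator of Eq.~\eqref{eq:refine}. If none is confirmed, report $\omega_c$.
\end{enumerate}
The second term of Eq.~\eqref{eq:main} contains the full $N$, although the search may use almost all shots. The reason is that whenever this term matters, the search typically ends after a vanishing fraction of them.

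{\it Threshold.} Substituting into Eq.~\eqref{eq:large} locates the onset of the Cram\'er-Rao regime. If, for a fixed real $z$,
\begin{equation}
\frac{NK}{W}=3\ln(Wt)+\ln\ln(Wt)+\ln\frac{3F}{4e^2Kt^3}+z+o(1),
\label{eq:threshold}
\end{equation}
then
\begin{equation}
NFR_B\to1+e^{-z},\qquad NFR_M\to1+e^{-z}.
\end{equation}
The transition takes place within a window of order $W/K$ shots, which is small compared with its location. Below this window, no choice of fields or estimator attains the Cram\'er-Rao value.

{\it Effect of the prior.} Reference~\cite{LB} compared several priors numerically. For $\xi\to\infty$ their influence reduces to a single number.

\begin{theorem}
\label{th:prior}
Let $y$ have a fixed, strictly positive, Lipschitz prior density $f$, and put $G_f=\exp\int\ln f\,dy$. As $W\to\infty$ and $\xi\to\infty$, the smallest Bayesian error is
\begin{equation}
[1+o(1)]\Big[G_f\frac{W^2}{4e^2}e^{-\xi}+\frac1{NF}\Big].
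\end{equation}
\end{theorem}

For the lower bound, Jensen's inequality and Eq.~\eqref{eq:budget} give
\begin{equation}
\int f(y)(y-\hat y)^2e^{-\Lambda}dy\ge G_f\,e^{\int\ln(y-\hat y)^2dy-\xi}\ge\frac{G_fe^{-\xi}}{4e^2}.
\end{equation}
The treatment of $R_1$ is as above, now with $p_1\le(1+\epsilon)f/W$, $R_0\ge W^2p_0^3\min f/12$, and a no-click probability under $p_1$ of at most $(1+\epsilon)p_0\max f$. The upper bound is in Appendix~\ref{app:C}. Thus a fixed prior shifts the threshold in Eq.~\eqref{eq:threshold} by only $\ln G_f\le0$. The theorem includes truncated Gaussian priors whose width is proportional to $W$.

{\it Gyrating fields.} The optimal number of shots can also be found within the original class of Ref.~\cite{LB}, with parameters that may change between shots.

\begin{theorem}
\label{th:count}
Let $W\to\infty$ and $\Delta/W\to0$. The least number of gyrating pulses that achieves a mean-square error $\Delta^2$, either on average over the band or in the worst case, is
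\begin{equation}
[1+o(1)]\max\Big\{\frac W{K_G}\ln\frac{W^2}{\Delta^2},\ \frac1{F_G\Delta^2}\Big\}.
\label{eq:count}
\end{equation}
For shaped pulses the same holds with $K$ and $F$.
\end{theorem}

Necessity follows from the lower bounds above and $g(\xi)\ge e^{-\xi}/(12e^2)$. For sufficiency, Appendix~\ref{app:C} shows that for each $\epsilon\in(0,\frac12)$ and $N/W\to\infty$, gyrating pulses achieve
\begin{equation}
\sup_y\mathrm{MSE}\le W^2e^{-(1-\epsilon)NK_G/W}+\frac{1+\epsilon+o(1)}{NF_G}.
\label{eq:Gupper}
\end{equation}
Take $N$ to be $1+3\epsilon$ times the maximum in Eq.~\eqref{eq:count}, rounded up. The first term is then $o(\Delta^2)$, and the second is eventually below a fixed fraction of $\Delta^2$. For shaped pulses we use Eq.~\eqref{eq:large} in the same way.

For $\Omega t\ge\pi$, shaping therefore speeds up the search by the factor $K/K_G\ge\Omega t/4$. It speeds up the refinement by $F/F_G$, which tends to $\pi^2/4$ for strong drives.

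{\it Necessity of feedback.} Suppose that all pulses are chosen in advance, as is the case for a fixed field. Appendix~\ref{app:A} shows that $\int\mathcal F_u\,d\omega_0\le2Kt^2$. Take $p_1=(2/W)\cos^2\pi y$, for which $I_1=4\pi^2/W^2$. Equation~\eqref{eq:vT}, applied to all records, gives
\begin{equation}
\int\mathrm{MSE}\,dy\ge\frac{W}{8NKt^2+8\pi^2/W}
\end{equation}
for every estimator. Above the threshold, this exceeds the optimum $1/(NF)$ by the factor $[1+o(1)]WF/(8Kt^2)$.

{\it Detector efficiency.} If a click is registered only with a fixed probability $\zeta>0$, Theorem~\ref{th:main} holds with $\zeta K$ and $\zeta F$ in place of $K$ and $F$. Indeed, $-\ln(1-\zeta P_u)\le-\zeta\ln(1-P_u)$, and the new CFI is at most $\zeta\mathcal F_u$. Both inequalities become tight as $P_u\to0$, which is where the chirps and the optimal Ramsey pair operate. The confirmation step changes only in its constants.

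\section{Conclusion}
\label{sec:con}

We have found the optimal error for estimating the transition frequency of a TLS in a wide band with a drive of bounded amplitude. It is governed by two properties of a single shot. The constant $K$ fixes how fast the probability of overlooking the resonance can decrease, and $F$ fixes the accuracy once it has been found. One protocol attains both limits. Its estimator is unambiguous, and for $NK\gg W$ it is optimal in the Bayesian and the frequentist sense at once.

The inequality $R_B\ge W^2g(\xi)$ and the single-shot results hold for all parameters. The matching upper bounds are asymptotic in $W$, and we have not optimized their rate of convergence. For bounded $\xi$, we have located $R_M$ only between the expressions in Eqs.~\eqref{eq:main} and \eqref{eq:mainM}. For gyrating pulses, we have determined the number of shots to leading order. Dark counts, decoherence within a shot, and a quantum memory that connects different shots lie outside the model, and they would be natural subjects for further study.

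\appendix

\section{Classical and Quantum Fisher Information}
\label{app:A}

In all appendices we set $t=1$.

{\it Gyrating pulses.} Put $v=q/2$, $p=A^2/q^2$, and $c=|\cos v|$. Differentiating Eq.~\eqref{eq:Rabi} gives
\begin{equation}
\mathcal F_u=\frac{p(1-p)(\sinc v-\cos v)^2}{1-p+pc^2}\le\Big(\frac{\sinc v-\cos v}{1+c}\Big)^2,
\end{equation}
because $1/p+c^2/(1-p)\ge(1+c)^2$. We show that $|\sinc v-\cos v|\le2(1+c)/\pi$. Let $k=1-2/\pi$.

For $0<v\le\pi/2$, the function $\sinc v-\cos v=v^{-1}\int_0^vz\sin z\,dz$ is positive and increasing, so it is at most $2/\pi$.

For $v=\pi/2+z$ with $0\le z\le\pi/2$, the claim is equivalent to
\begin{equation}
k(\pi/2+z)\sin z\le2z/\pi+1-\cos z .
\end{equation}
This follows from $k\pi/2<2/\pi$ and $kz\le z/2\le\tan(z/2)$.

For $v\ge\pi$, it suffices to note that
\begin{equation}
|\sinc v|+kc\le\frac{\sqrt{1-c^2}}\pi+kc\le\sqrt{\pi^{-2}+k^2}<\frac2\pi .
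\end{equation}
Hence $F_G\le4/\pi^2$.

To prove sharpness, suppose that one component of the final state $\psi$ has a simple zero at $\delta=0$, with slope of modulus $\chi$. Then the CFI tends to $4\chi^2$ as $\delta\to0$. The QFI $4(\langle\psi'|\psi'\rangle-|\langle\psi|\psi'\rangle|^2)$ is continuous and also equals $4\chi^2$ at $\delta=0$. For $A=\pi$, the amplitude of $\ket1$ is, up to a phase, $\cos v-i(\delta/q)\sin v=-i\delta/\pi+O(\delta^2)$. Thus $\chi=1/\pi$.

{\it Shaped pulses.} In the frame where only the longitudinal control is removed, the Bloch vector obeys
\begin{equation}
\dot{\mathbf r}=(\mathrm{Re}\,u,\mathrm{Im}\,u,\omega_0)\times\mathbf r,\qquad\mathbf r(0)=\mathbf e_z .
\end{equation}
Let $\mathbf m(s)$ solve the same equation with $\mathbf m(1)=\mathbf e_z$. Then $\mathbf r\cdot\mathbf m=1-2P_u$ is constant and $|\mathbf r\times\mathbf m|^2=4P_u(1-P_u)$. Variation of constants gives $\partial_{\omega_0}r_z(1)=\int_0^1\mathbf e_z\cdot(\mathbf r\times\mathbf m)\,ds$. Therefore
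\begin{equation}
\mathcal F_u=\Big(\int_0^1n_z\,ds\Big)^2,\qquad\mathbf n=\frac{\mathbf r\times\mathbf m}{|\mathbf r\times\mathbf m|}.
\label{eq:n}
\end{equation}
The unit vector $\mathbf n$ also solves the Bloch equation, so its latitude changes at a rate of at most $\Omega$. It lies on the equator at $s=0$ and $s=1$. Consequently,
\begin{equation}
|n_z(s)|\le\sin\vartheta(s),\quad\vartheta(s)=\min\{\Omega s,\Omega(1-s),\pi/2\}.
\end{equation}
The integral $\int_0^1\sin\vartheta\,ds$ is the right-hand side of Eq.~\eqref{eq:F}.

The Ramsey pair is the real pulse $u=\dot\vartheta$. At $\omega_0=0$ it rotates the state about the $x$ axis by the angle $\vartheta(s)$, which returns to zero. By first-order perturbation theory in $\omega_0$, the final amplitude of $\ket0$ has a simple zero with $\chi=\frac12\int_0^1\sin\vartheta\,ds$. This completes the proof of Theorem~\ref{th:F}.

{\it Integrated CFI.} Since $\mathbf n\perp\mathbf r$, we have
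\begin{equation}
n_z^2\le1-r_z^2=4|a|^2|b|^2\le-4\ln(1-|b|^2).
\end{equation}
Lemma~\ref{lem:K}, applied to the part of the pulse up to time $s$, gives $\int n_z(s)^2d\omega_0\le2\pi\Omega^2s$. By Eq.~\eqref{eq:n} and the Cauchy-Schwarz inequality, $\int\mathcal F_u\,d\omega_0\le\pi\Omega^2=2K$.

\section{Probability of Missing the Transition}
\label{app:B}

{\it Trace inequality.} For completeness, we derive the form that we use. For complex $\omega_0$, Eq.~\eqref{eq:ZS} gives
\begin{equation}
a(s)=1-\frac14\int_0^s\!ds_1\!\int_0^{s_1}\!ds_2\,u^*(s_1)u(s_2)e^{i\omega_0(s_1-s_2)}a(s_2).
\end{equation}
Iteration shows that $a$ is entire in $\omega_0$, with $|a|\le\cosh(\Omega/2)$ in the upper half plane. For $\omega_0=iY$, it follows that $a(s)=1+O(1/Y)$ uniformly in $s$. The kernel $Ye^{-Ys}$, $s>0$, is an approximate identity in $L^2$. Writing $a_1(\omega_0)$ for the value at $s=1$, we obtain
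\begin{equation}
\lim_{Y\to\infty}Y\ln|a_1(iY)|=-\frac14\int_0^1|u|^2ds .
\end{equation}
A nonzero bounded analytic function in the upper half plane satisfies the Poisson inequality \cite{Garnett}, which here reads
\begin{equation}
Y\ln|a_1(iY)|\le\frac1\pi\int\frac{Y^2}{\omega_0^2+Y^2}\ln|a_1(\omega_0)|\,d\omega_0 .
\label{eq:Poisson}
\end{equation}
On the real axis, $|a_1|^2=1-P_u\le1$. Monotone convergence as $Y\to\infty$ gives $\kappa(u)\le\frac\pi2\int|u|^2ds$.

{\it Gyrating pulses.} The ratio $\rho=e^{i\omega_0s}b/a$ obeys $\dot\rho=i\omega_0\rho-\frac i2u+\frac i2u^*\rho^2$. In the closed upper half plane, this gives $d|\rho|/ds\le\frac A2(1+|\rho|^2)$. If $A<\pi$, then $|\rho|\le\tan(A/2)$, and $\ln a_1=-\frac i2\int u^*\rho\,ds$ is bounded and analytic. Equation~\eqref{eq:Poisson} is then an equality, so $\kappa=\pi A^2/2$. This is the known absence of solitons for small pulse areas \cite{Klaus}. For arbitrary $A$, Eq.~\eqref{eq:Rabi} gives $\kappa\le\int\ln(1+A^2/\delta^2)\,d\delta=2\pi A$.

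{\it Chirped pulses.} For large $\ell$, let $w=\ell+2\ell^{3/4}$ and
\begin{equation}
u(s)=\Omega\exp\big[i\nu s+\tfrac i2w(s-\tfrac12)^2\big].
\label{eq:chirp}
\end{equation}
With $\delta=\omega_0-\nu$, we claim that
\begin{align}
P_u&=\frac{\pi\Omega^2}{2\ell}\big[1+O(\ell^{-1/4})\big]&&\text{if }|\delta|\le\ell/2,\label{eq:in}\\
P_u&\le36\,\Omega^2/\delta^2&&\text{if }|\delta|\ge w .\label{eq:out}
\end{align}
Let $G(s)=\int_0^su(s')e^{-i\omega_0s'}ds'$ and $\Gamma=\max_s|G(s)|$. Integrating Eq.~\eqref{eq:ZS} by parts gives
\begin{equation}
b(s)=-\frac i2G(s)a(s)+\frac14\int_0^sG\,\dot G^*\,b\,ds' .
\end{equation}
If $\Gamma\Omega\le2$, this implies $\max|b|\le\Gamma$, and hence $|b(1)|=|G(1)|/2+O(\Gamma^2)$.

We now use van der Corput's estimates \cite{Stein}. On any interval, $|\int e^{i\Phi}|\le8/\sqrt w$ if $\Phi''=w$, and $|\int e^{i\Phi}|\le3/\min|\Phi'|$ if $\Phi'$ is monotone. Here $\Phi'=w(s-\frac12)-\delta$, so $\Gamma\le8\Omega/\sqrt w$. For $|\delta|\le\ell/2$, we have $|\Phi'|\ge\ell^{3/4}$ outside $[0,1]$. Comparison with the complete Fresnel integral gives
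\begin{equation}
|G(1)|=\Omega\sqrt{2\pi/w}+O(\ell^{-3/4}),
\end{equation}
which proves Eq.~\eqref{eq:in}. For $|\delta|\ge w$, we have $|\Phi'|\ge|\delta|/2$ on $[0,1]$. Thus $\Gamma\le6\Omega/|\delta|$, which proves Eq.~\eqref{eq:out}.

Integrating Eq.~\eqref{eq:in} and letting $\ell\to\infty$ shows that $K\ge\pi\Omega^2/2$. This completes the proof of Lemma~\ref{lem:K}.

\section{Analysis of the Protocol}
\label{app:C}

Fix $\epsilon>0$ and the radius $r$ belonging to Eq.~\eqref{eq:refine}. Constants may depend on $\epsilon$, $\Omega$, and the prior $f$, but not on $N$, $W$, or $\omega_0$. Final estimates are projected onto the band, so their error is at most $W$. Until we turn to the specific search lists, the argument applies to both classes of pulses, and $F$ stands for the constant of the class.

{\it Confirmation.} Let $P_*(\delta)=(A^2/4)\sinc^2(q/2)$ be the response of the gyrating pulse with $A=\min(\Omega,\pi)$. It tends to zero at infinity and has a unique global maximum at $\delta=0$. The latter holds because $\sinc^2$ decreases on $[0,\pi]$, is at least $4/\pi^2$ at $A/2$, and is at most $1/\pi^2$ beyond $\pi$. Hence there are $\mu,d_*>0$ such that
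\begin{align}
P_*(\delta)&\le P_*(0)-3\mu&&\text{for }|\delta|\ge r,\\
P_*(\delta)&\ge P_*(0)-\mu&&\text{for }|\delta|\le d_* .
\end{align}
To {\it scan} an interval, we cover it by a grid of spacing $d_*$ and take $M$ shots at each grid frequency. We return the first frequency whose click rate is at least $P_*(0)-2\mu$, and we reject if there is none.

A scan {\it errs} if it returns a frequency farther than $r$ from $\omega_0$, or if it rejects an interval that contains $\omega_0$. By Hoeffding's inequality \cite{Hoeffding}, a scan with $n_g$ grid points errs with probability at most $n_ge^{-2M\mu^2}$.

{\it Large samples.} If $N\ge W\ln^2W$, scan the whole band with $M=\lceil3\mu^{-2}\ln N\rceil$ and then refine, reporting $\omega_c$ after a rejection. The scan takes $O(W\ln N)=o(N)$ shots. Its errors contribute $O(W^3N^{-6})=o(1/N)$ to the MSE. Therefore
\begin{equation}
\mathrm{MSE}\le\frac{1+\epsilon+o(1)}{NF},
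\end{equation}
which gives all the claimed upper bounds in this range. From now on, $N<W\ln^2W$ and $m=\lceil W/\ln W\rceil$.

{\it Search lists.} Consider a list of $N_1\le N-2m$ pulses $u_j$ with central frequencies $\nu_j$. Call a pulse {\it near} if $|\nu_j-\omega_0|\le2\sqrt W$, and {\it far} otherwise. Assume that for every $\omega_0$ in the band
\begin{equation}
\sum_{j\ \mathrm{far}}P_{u_j}(\omega_0)\le W^{-1/3}.
\label{eq:far}
\end{equation}
Let $\Pi_k$ be the product of $1-P_{u_j}(\omega_0)$ over the near pulses with $j\le k$.

We play the list in order. After a click at position $j$, we scan $[\nu_j-2\sqrt W,\nu_j+2\sqrt W]$ with $M=\lceil3\mu^{-2}\ln W\rceil$. If the scan returns a frequency, all remaining shots go to the refinement. Otherwise we resume the list. If the list is exhausted or twelve scans have rejected, we report $\omega_c$. For large $W$, the scans take $O(\sqrt W\ln W)\le m$ shots in total, and each errs with probability at most $W^{-4}$.

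\begin{lemma}
\label{lem:list}
For every $0\le k\le N_1$, this protocol satisfies
\begin{align}
\mathrm{MSE}\le{}&W^2y^2\,\Pi_{N_1}+13W^{-2}\nonumber\\
&+\frac{1+\epsilon}F\Big[\frac1{N-k-m}+\frac{\Pi_k}m\Big].
\label{eq:list}
\end{align}
\end{lemma}

To prove this, imagine that the independent outcomes of all listed pulses are drawn in advance. Let $\tau$ be the position of the first near click, with $\tau=\infty$ if there is none. Then $\Pr(\tau>k)=\Pi_k$.

Let $\mathcal B$ be the event that a scan errs or that at least twelve far pulses click. By Eq.~\eqref{eq:far} and the union bound, $\Pr(\mathcal B)\le12W^{-4}+(W^{-1/3})^{12}$. This accounts for the term $13W^{-2}$.

Outside $\mathcal B$, every returned frequency is within $r$ of $\omega_0$. If $\tau<\infty$, the first near click is among the first twelve clicks, so a frequency is returned no later than at position $\tau$. The value $\omega_c$ is therefore reported only if $\tau=\infty$, which accounts for the first term. The refinement always has at least $m$ shots, and it has at least $N-k-m$ shots if $\tau\le k$. These shots are fresh, so Eq.~\eqref{eq:refine} applies conditionally on the past. This gives the last term and proves the lemma.

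{\it Shaped pulses.} Put $\xi'=K\max(N-3m,0)/W$, so that $0\le\xi-\xi'=O(1/\ln W)$. Consider a profile $\Lambda(y)\ge0$ with $\int\Lambda\,dy=\xi'$. Suppose that its maximum and total variation are $O(\ln^2W)$, and that
\begin{equation}
\Lambda(y)\ge\xi'+\ln y^2-O(1).
\label{eq:profile}
\end{equation}
We construct a protocol for which, uniformly in $y$,
\begin{align}
\mathrm{MSE}\le{}&[1+o(1)]W^2y^2e^{-\Lambda(y)}+o(W^2e^{-\xi})\nonumber\\
&+\frac{1+\epsilon+o(1)}{NF}.
\label{eq:pointwise}
\end{align}
If $N\le3m$, then $\Lambda=0$ and it suffices to report $\omega_c$.

Otherwise, divide the band into $J=\lceil\sqrt W\rceil$ cells of width $\ell=W/J$. Let $\Lambda_i$ be the maximum of $\Lambda$ on cell $i$, and let $n_i=\lceil\ell\Lambda_i/K\rceil$. The list consists of rounds. In round $n$, it applies the chirp \eqref{eq:chirp}, centered on cell $i$, once for every $i$ with $n_i\ge n$. The bound on the total variation gives
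\begin{equation}
N_1=\sum_in_i\le\frac{W\xi'}K+O(\sqrt W\ln^2W)\le N-2m .
\end{equation}
Far pulses have $|\delta|>2\sqrt W\ge w$. By Eq.~\eqref{eq:out}, their click probabilities sum to $O(1/W)$ in each round. There are $O(\sqrt W\ln^2W)$ rounds, so Eq.~\eqref{eq:far} holds. The chirps of the cell containing $\omega_0$ are near, and Eq.~\eqref{eq:in} gives
\begin{equation}
\Pi_{N_1}\le e^{-\Lambda_i[1-O(\ell^{-1/4})]}\le[1+o(1)]e^{-\Lambda(y)} .
\end{equation}
Moreover, $13W^{-2}=o(1/N)$. It remains to bound the last line of Eq.~\eqref{eq:list}.

If $\xi\le2\ln W$, that line is $O(1/m)=o(1)$, whereas $W^2e^{-\xi}\ge1$. It is thus absorbed in the second term of Eq.~\eqref{eq:pointwise}.

If $\xi>2\ln W$, note that every cell contains a point with $|y|\ge1/(2J)$. By Eq.~\eqref{eq:profile}, all cells have $\Lambda_i\ge\ln W-O(1)$. The first $\lceil\ell\sqrt{\ln W}/K\rceil$ rounds therefore visit every cell. Let $k$ be their total length. Then $k=O(W\sqrt{\ln W})=o(N)$ and
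\begin{equation}
\Pi_k\le e^{-[1-o(1)]\sqrt{\ln W}}=o(\ln^{-3}W)=o(m/N).
\end{equation}
The bracket in Eq.~\eqref{eq:list} is $[1+o(1)]/N$, which proves Eq.~\eqref{eq:pointwise}.

For Theorem~\ref{th:main}, take $\Lambda=\ln_+(y^2/h'^2)$ with $h'=\eta(\xi')/2$. The conditions on the profile follow from Eq.~\eqref{eq:fill} and $\xi'/2\le-\ln\eta(\xi')\le1+\xi'/2$. We have $y^2e^{-\Lambda}=\min(y^2,h'^2)$, whose average is $g(\xi')$ and whose maximum is $h'^2$.

The function $\lambda(\xi)=-\ln\eta(\xi)$ is the inverse of the increasing convex function $2(e^{-\lambda}-1+\lambda)$. It is therefore concave and subadditive, so
\begin{equation}
0\le\lambda(\xi)-\lambda(\xi')\le\lambda(\xi-\xi')\to0 .
\end{equation}
Hence $\eta(\xi')/\eta(\xi)\to1$ and $g(\xi')/g(\xi)\to1$ uniformly in $N$. Also, $o(W^2e^{-\xi})=o(W^2g(\xi))$. Since $\epsilon$ is arbitrary, the upper bounds in Eqs.~\eqref{eq:main} and \eqref{eq:mainM} follow.

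For Theorem~\ref{th:prior}, take $\Lambda=\ln_+[f(y)y^2/c]$, with $c$ fixed by $\int\Lambda\,dy=\xi'$. As $\xi'\to\infty$, we have $c\to0$, and dominated convergence gives
\begin{equation}
\xi'=\int\ln\frac{f(y)y^2}{c}\,dy+o(1)=\ln\frac{G_f}{4e^2c}+o(1).
\end{equation}
The conditions on the profile hold because $\ln f$ is bounded and of bounded variation. Averaging Eq.~\eqref{eq:pointwise} with $f$ and using $fy^2e^{-\Lambda}\le c$ proves the upper bound.

{\it Gyrating pulses.} Let $N/W\to\infty$ and $\xi_G=NK_G/W$. By the definition of $K_G$, there are an amplitude $A\le\Omega$ and a continuous function $L$, supported in some interval $[-D,D]$, such that
\begin{equation}
0\le L(\delta)\le-\ln(1-P_u),\qquad\int L\,d\delta>(1-\epsilon/2)K_G .
\end{equation}
By uniform continuity, there is a spacing $d>0$ with $d\sum_{j\in\mathbb Z}L(\delta-jd)\ge(1-\epsilon/2)K_G$ for all $\delta$.

One round now applies this pulse at every $\nu\in d\mathbb Z$ within distance $D$ of the band, which takes $W/d+O(1)$ shots. The list contains as many rounds as fit into $N-2m$ shots, namely $[1-o(1)]Nd/W=O(\ln^2W)$. Since $P_u\le\Omega^2/\delta^2$, far pulses contribute $O(W^{-1/2})$ per round, and Eq.~\eqref{eq:far} holds. Each round multiplies $\Pi$ by at most $e^{-(1-\epsilon/2)K_G/d}$. For large $W$, this gives $\Pi_{N_1}\le e^{-(1-\epsilon)\xi_G}$.

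We apply Lemma~\ref{lem:list} with $y^2\le1/4$. If $\xi_G\le2\ln W$, all terms after the first are $o(1)$, while $W^2e^{-(1-\epsilon)\xi_G}\ge1$. Otherwise, let $k$ be the length of the first $\lceil\sqrt{\ln W}\rceil$ rounds, so that again $k=o(N)$ and $\Pi_k=o(m/N)$. In both cases Eq.~\eqref{eq:Gupper} follows.

\begin{thebibliography}{99}
\bibitem{ChenIons} S. Chen {\it et al.}, Identification of highly-forbidden optical transitions in highly charged ions, arXiv:2406.04015.
\bibitem{LB} C. K. D. Law and J. Z. Bern\'ad, Bayesian and frequentist estimators for the transition frequency of a driven two-level quantum system, arXiv:2411.10199.
\bibitem{Rabi} I. I. Rabi, Phys. Rev. {\bf 51}, 652 (1937).
\bibitem{Olivares} S. Olivares, S. Micalizio, and M. G. A. Paris, The ultimate bounds to precision of atomic clock frequency measurement techniques, arXiv:2501.17693.
\bibitem{Herb} K. Herb and C. L. Degen, Quantum speed limit in quantum sensing, arXiv:2406.18348.
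\bibitem{Lin} C. Lin, Q. Ding, and Y. Ma, Application of optimal control to time-resolution protocol for quantum sensing, arXiv:2508.13405.
\bibitem{Berritta} F. Berritta {\it et al.}, Efficient qubit calibration by binary-search Hamiltonian tracking, arXiv:2501.05386.
\bibitem{Oren} I. Oren, L. I. Dyer, C. Holker, G. A. Paz-Silva, and C. H. Yang, Approaching the fundamental limit of single-shot qubit frequency tracking with an adiabatic tangentially-modulated pulse, arXiv:2608.06636.
\bibitem{Rife} D. C. Rife and R. R. Boorstyn, IEEE Trans. Inf. Theory {\bf 20}, 591 (1974).
\bibitem{Gardner} J. W. Gardner {\it et al.}, Bayesian frequency estimation at the fundamental quantum limit, arXiv:2507.02811.
\bibitem{Direkci} S. Direkci, M. Endres, and T. Gefen, Extending the dynamic range in quantum frequency estimation with sequential weak measurements, arXiv:2509.01474.
\bibitem{Polloreno} A. M. Polloreno {\it et al.}, Opportunities and limitations in broadband sensing, arXiv:2203.05520; A. M. Polloreno and G. Smith, Simple broadband signal detection at the fundamental limit, arXiv:2601.19816.
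\bibitem{Allen} R. R. Allen, F. Machado, I. L. Chuang, H.-Y. Huang, and S. Choi, Quantum computing enhanced sensing, arXiv:2501.07625.
\bibitem{ChenQubit} B. Chen, A. Coladangelo, J. Li, and H. Zhang, Sensing frequencies at the discrete Grover-Heisenberg limit using a single qubit, arXiv:2611.15057.
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP {\bf 34}, 62 (1972).
\bibitem{Epstein} C. L. Epstein, J. Magn. Reson. {\bf 167}, 185 (2004).
\bibitem{Magland} J. F. Magland, Discrete inverse scattering theory for NMR pulse design, arXiv:0903.4363, Theorem 1.7.1.
\bibitem{Landau} L. D. Landau, Phys. Z. Sowjetunion {\bf 2}, 46 (1932).
\bibitem{Zener} C. Zener, Proc. R. Soc. London A {\bf 137}, 696 (1932).
\bibitem{Koopman} B. O. Koopman, Oper. Res. {\bf 5}, 613 (1957).
\bibitem{vanTrees} H. L. Van Trees, {\it Detection, Estimation, and Modulation Theory, Part I} (Wiley, New York, 1968).
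\bibitem{Gill} R. D. Gill and B. Y. Levit, Bernoulli {\bf 1}, 59 (1995).
\bibitem{BNG} O. E. Barndorff-Nielsen and R. D. Gill, J. Phys. A {\bf 33}, 4481 (2000).
\bibitem{Garnett} J. B. Garnett, {\it Bounded Analytic Functions} (Academic Press, New York, 1981), Chap. II.
\bibitem{Klaus} M. Klaus and J. K. Shaw, SIAM J. Math. Anal. {\bf 34}, 759 (2003).
\bibitem{Stein} E. M. Stein, {\it Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap. VIII.
\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963).
\end{thebibliography}

\end{document}
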